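\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of decay for defocusing semilinear wave equations in $\mathbb{R}^{1+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the two decay theorems of Wei and Yang for the defocusing semilinear wave equation on the line: every finite energy solution tends to zero uniformly, and it does so at a polynomial rate when a weighted energy is finite. The hypotheses and all the exponents are unchanged.

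Both theorems follow from the exterior energy inequality and a single identity inside the light cone. The key point is to add a multiple of the solution to just one of its two null derivatives. This produces a nonnegative weighted energy current whose divergence is minus a square. No Morawetz estimate, time averaging or scaling identity is needed.
\end{abstract}

\section{Introduction}
This paper concerns the long time behavior of real solutions to
\begin{equation}
\label{eq:NLW}
\Box\phi=-\pa_t^2\phi+\pa_x^2\phi=|\phi|^{p-1}\phi,\quad \phi(0,x)=\phi_0(x),\quad \pa_t\phi(0,x)=\phi_1(x)
\end{equation}
on $\R^{1+1}$, where $p>1$. Free waves on the line do not decay, so any decay has to be produced by the nonlinearity. Lindblad and Tao \cite{LT} discovered that this happens on average: the mean of $\|\phi(t)\|_{L^\infty}$ over $[0,T]$ tends to zero as $T\to\infty$. Wei and Yang \cite{WY} removed the average, and obtained a polynomial rate for localized data. Our purpose is to give a simpler proof of their results.

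To state them, set
\[
e(x)=|\pa_x\phi_0|^2+|\phi_1|^2+\frac{2}{p+1}|\phi_0|^{p+1},\qquad
\E_\gamma=\int_\R(1+|x|)^\gamma e(x)\,dx,\quad \gamma\geq 0.
\]
The first theorem assumes only that the energy is finite.

\begin{thm}[Wei--Yang]
\label{thm:1}
If $\E_0<\infty$, then \eqref{eq:NLW} has a global solution $\phi$, and
\[
\lim_{t\to\pm\infty}\|\phi(t)\|_{L^{p+1}(\R)}=\lim_{t\to\pm\infty}\|\phi(t)\|_{L^\infty(\R)}=0.
\]
\end{thm}

The second gives rates when the energy density has a finite first moment.

\begin{thm}[Wei--Yang]
\label{thm:2}
Suppose that $\E_1<\infty$. Let $\frac12\leq\alpha<1$, and define $\beta\in(0,1)$ by
\begin{equation}
\label{eq:ab}
\Big(\frac1\alpha-1\Big)\Big(\frac1\beta-1\Big)=\frac{4}{(p+1)^2}.
\end{equation}
There is a constant $C=C(p,\alpha,\E_1)$ with the following properties.
\begin{itemize}
\item For $|x|\geq|t|$,
\[
|\phi(t,x)|\leq C(1+|t|+|x|)^{-\frac1{p+3}}(1+|x|-|t|)^{-\frac1{p+3}}.
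\]
\item For $|x|<|t|$,
\[
|\phi(t,x)|\leq C(1+|t|+|x|)^{\frac{1-2\alpha}{p+3}}(1+|t|-|x|)^{\frac{1-2\beta}{p+3}}.
\]
\end{itemize}
Consequently $\|\phi(t)\|_{L^\infty(\R)}\leq C(p,\E_1)(1+|t|)^{-\frac{p-1}{(p+1)^2+4}}$.
\end{thm}

\begin{remark}
Our proof of Theorem \ref{thm:1} is quantitative. If $\E_\gamma<\infty$ for some $0<\gamma\leq1$, it also gives
\[
\int_\R|\phi(t,x)|^{p+1}dx\leq C(p,\E_\gamma)(1+|t|)^{-\gamma\frac{p-1}{p+3}},
\]
see Remark \ref{rem:rate}.
\end{remark}

We first recall the earlier methods. Lindblad and Tao combine a bound for the potential energy on parallelograms with a quantitative Rademacher theorem. Wei and Yang prove the two theorems above by separate arguments. Theorem \ref{thm:1} takes three steps: a Morawetz estimate, a decomposition of the cone into three regions to obtain decay in time average, and the scaling identity to remove the average. For Theorem \ref{thm:2} they use the Lorentz boost outside the light cone, and a vector field with fractional weights inside it. Both this vector field and the Morawetz multiplier require a correction by a multiple of $\Box(\phi^2)$, which is integrated by parts twice and leaves bulk and boundary terms to be controlled. We know of no other proof of either theorem. Shen \cite{Shen} takes Theorem \ref{thm:1} as an input, and Campos, Murphy and Scarpelli \cite{CMS} adapt the Morawetz argument to a localized nonlinearity.

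The present proof rests on two observations. The first is that the correction by $\Box(\phi^2)$ can be avoided. Let $u=R+t-x$ with $R\geq 1$. In the energy current with fractional weights, we replace $(\pa_t-\pa_x)\phi$ by
\[
(\pa_t-\pa_x)\phi+\frac{4\beta}{p+1}\,\frac{\phi}{u}
\]
and leave $(\pa_t+\pa_x)\phi$ as it is. Both null components of the current remain nonnegative, and its divergence becomes exactly minus a square. Everything inside the cone $\{|x|\leq t\}$ is then controlled by the flux entering through its boundary.

The second observation is that this estimate also proves Theorem \ref{thm:1}, even though its weights grow and the data carry no weight. Up to time $T$, the cost of the weights is measured by the first moment $K(T)$ of the kinetic energy flux through $\{|x|=t\}$. Choosing $R=1+K(T)$ gives
\[
\int_{-T}^T|\phi(T,x)|^{p+1}dx\leq C\Big(\frac{1+K(T)}{T}\Big)^{\frac{p-1}{p+3}},
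\]
and $K(T)=o(T)$ because the total flux is finite. This replaces all three steps of the original proof.

Several ingredients are taken from \cite{WY}: the fractional weights, the use of \eqref{eq:ab} to form a square, the treatment of the exterior region, and the passage from fluxes to pointwise bounds by a weighted Gagliardo--Nirenberg inequality on light rays. All of them are proved below. Absorbing lower order terms into the square of a modified derivative is an old device. It appears in Morawetz's conformal energy \cite{Mor}, in the $r$-weighted estimates of Dafermos and Rodnianski \cite{DR}, in Warnick's twisted derivatives \cite{War}, and in the three dimensional work of Wei and Yang \cite{WY3}. Letting the scale of a weight depend on the final time is familiar from virial arguments such as \cite{DM}. What we add is the exact identity \eqref{eq:key} and the deduction of both theorems from it.

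\section{Preliminaries and energy identities}
Pointwise bounds will come from the following variant of \cite[Lemma 2.1]{WY}.

\begin{Lem}
\label{lem:GN}
Let $A,B$ be positive continuous functions on $[t_0,\infty)$ such that $AB$ is nondecreasing and $\int_{t_0}^\infty A\,dt=\infty$. Then
\[
A(t_0)B(t_0)|g(t_0)|^{p+3}\leq\frac{(p+3)^2}{4}\int_{t_0}^\infty A|g|^{p+1}dt\int_{t_0}^\infty B|g'|^2dt
\]
for every $g\in H^1_{loc}([t_0,\infty))$ for which both integrals are finite.
\end{Lem}
\begin{proof}
Since $A|g|^{p+1}$ is integrable and $A$ is not, $g$ tends to zero along some sequence $t_n\to\infty$. Hence
\[
|g(t_0)|^{\frac{p+3}2}\leq\frac{p+3}2\int_{t_0}^\infty|g|^{\frac{p+1}2}|g'|\,dt.
\]
Multiply by $\sqrt{(AB)(t_0)}$, use $(AB)(t_0)\leq (AB)(t)$ under the integral, and apply the Cauchy--Schwarz inequality.
\end{proof}

With $A=B=1$ we recover the usual inequality
\begin{equation}
\label{eq:GN}
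\|g\|_{L^\infty(\R)}^{p+3}\leq C_p\|g\|_{L^{p+1}(\R)}^{p+1}\|g'\|_{L^2(\R)}^2.
\end{equation}

We use the classical existence theory in the following form (see for instance \cite[Section 1]{Shen}). If $\E_0<\infty$, then \eqref{eq:NLW} has a unique bounded continuous solution on $\R^{1+1}$ in the sense of d'Alembert's formula, and its energy equals $\E_0$ at every time. Indeed, d'Alembert's formula defines a contraction in the supremum norm for a short time. By \eqref{eq:GN} this time depends only on $p$ and the conserved energy, so the construction can be iterated. Inequality \eqref{eq:GN} also gives
\begin{equation}
\label{eq:bdd}
\|\phi\|_{L^\infty(\R^{1+1})}^{p+3}\leq C_p\,\E_0^2.
\end{equation}
The equation and the quantities $\E_\gamma$ are invariant under $t\to-t$ and $x\to-x$. In particular it is enough to prove the theorems for $t\geq0$.

Write
\[
L=\pa_t+\pa_x,\qquad \Lb=\pa_t-\pa_x,\qquad G=\frac2{p+1}|\phi|^{p+1}.
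\]
The equation reads $L\Lb\phi=\Lb L\phi=-|\phi|^{p-1}\phi$. Multiplying it by $2\Lb\phi$ and by $2L\phi$, we get
\begin{equation}
\label{eq:cons}
L|\Lb\phi|^2+\Lb G=0,\qquad \Lb|L\phi|^2+LG=0.
\end{equation}
For a pair of functions $(P,Q)$, define the \emph{flux} through a horizontal or null segment to be
\[
\int(P+Q)\,dx\ \text{ on }\{t=c\},\qquad 2\int Q\,dt\ \text{ on }\{x-t=c\},\qquad 2\int P\,dt\ \text{ on }\{x+t=c\}.
\]
Let $\mathcal D$ be a convex polygon bounded by such segments. Integrating $LP$ along the lines $x-t=c$ and $\Lb Q$ along the lines $x+t=c$ gives
\begin{equation}
\label{eq:flux}
\iint_{\mathcal D}(LP+\Lb Q)\,dxdt=\text{flux through the future sides}-\text{flux through the past sides}.
\end{equation}

Below, $P$ is always a $C^1$ function of $(t,x,\phi,\Lb\phi)$ and $Q$ a $C^1$ function of $(t,x,\phi,L\phi)$, each a quadratic polynomial in its last argument. For such pairs no smoothing of $\phi$ is needed. By d'Alembert's formula, $\phi$ is $H^1_{loc}$ on every null line, and
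\[
(\pa_t\pm\pa_x)\phi(t,x)=(\phi_1\pm\phi_0')(x\pm t)-\int_0^t(|\phi|^{p-1}\phi)(s,x\pm(t-s))\,ds.
\]
Thus $P$ is locally absolutely continuous on almost every line $x-t=c$, the same holds for $Q$ on almost every line $x+t=c$, and $LP$, $\Lb Q$ are locally integrable. This justifies \eqref{eq:flux} and our uses of the chain rule.

The next lemma contains the standard energy inequality ($\gamma=0$) and the boost estimate of \cite{WY} ($\gamma=1$).

\begin{Lem}
\label{lem:ext}
For $0\leq\gamma\leq1$, $a\geq0$ and $T>0$, we have
\begin{align}
\label{eq:ext:ray}
\int_0^\infty\big((1+a+2t)^\gamma|L\phi|^2+(1+a)^\gamma G\big)(t,t+a)\,dt&\leq\int_a^\infty(1+x)^\gamma e(x)\,dx,\\
\label{eq:ext:slice}
(1+T)^\gamma\int_{T+a}^\infty G(T,x)\,dx&\leq2\int_a^\infty(1+x)^\gamma e(x)\,dx.
\end{align}
\end{Lem}
\begin{proof}
On $\{x\geq t\geq0\}$ take
\[
A=(1+x-t)^\gamma,\quad B=(1+x+t)^\gamma,\quad P=A|\Lb\phi|^2+BG,\quad Q=B|L\phi|^2+AG.
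\]
Since $LA=\Lb B=0$, the identities \eqref{eq:cons} give
\[
LP+\Lb Q=(LB+\Lb A)G=2\gamma\big((1+x+t)^{\gamma-1}-(1+x-t)^{\gamma-1}\big)G\leq0.
\]
Apply \eqref{eq:flux} to the trapezoid $\{0\leq t\leq T,\ t+a\leq x\leq b-t\}$ with $b>a+2T$. Its only past side lies in $\{t=0\}$, where $P+Q=2(1+x)^\gamma e$. The three future fluxes are nonnegative, so each is at most $2\int_a^\infty(1+x)^\gamma e\,dx$. The left side gives \eqref{eq:ext:ray}, as $T$ is arbitrary. The top side gives \eqref{eq:ext:slice} when $b\to\infty$.
\end{proof}

Finally, define
\[
k(t)=|L\phi(t,t)|^2+|\Lb\phi(t,-t)|^2,\qquad K(T)=\int_0^Tt\,k(t)\,dt.
\]
Adding \eqref{eq:ext:ray} with $a=0$ to its reflection in $x$, we obtain a bound on the light cone:
\begin{equation}
\label{eq:cone}
\int_0^\infty\big((1+2t)^\gamma k(t)+G(t,t)+G(t,-t)\big)\,dt\leq\E_\gamma,\qquad 0\leq\gamma\leq1.
\end{equation}

\section{Proof of Theorem \ref{thm:1}}
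Throughout this section, constants implied by $\les$ depend only on $p$, $\alpha$, $\beta$ and an upper bound for $\E_0$.

Let $\alpha,\beta\in(0,1)$ satisfy \eqref{eq:ab}, put $\sigma=\alpha+\beta-1$, and let $R\geq1$. On the cone $\{|x|\leq t\}$ we use the weights
\begin{equation}
\label{eq:AB}
u=R+t-x,\qquad v=R+t+x,\qquad A=\alpha u^\beta v^{\alpha-1},\qquad B=\beta u^{\beta-1}v^\alpha
\end{equation}
and the nonnegative densities
\begin{equation}
\label{eq:PQ}
P=AD^2+BG,\qquad Q=B|L\phi|^2+AG,\qquad\text{where}\quad D=\Lb\phi+\frac{4\beta}{p+1}\,\frac\phi u.
\end{equation}
The following estimate is the source of both theorems.

\begin{Prop}
\label{prop:main}
Let $\E_0<\infty$. For all $R\geq1$ and $0<a\leq2T$,
\[
\int_{T-a}^T(P+Q)(T,x)\,dx+2\int_{a/2}^TQ(t,t-a)\,dt\les R^\sigma\Big(1+\frac{K(T)}R\Big).
\]
\end{Prop}
\begin{proof}
Since $Lu=0$, the equation gives $LD=-|\phi|^{p-1}\phi+\frac{4\beta}{(p+1)u}L\phi$. Multiplying by $2D$, we find
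\begin{equation}
\label{eq:D}
L(D^2)+\Lb G=\frac{4\beta}u\Big(\frac2{p+1}D\,L\phi-G\Big).
\end{equation}
Put $w=\alpha\beta u^{\beta-1}v^{\alpha-1}=\beta A/u$. From $Lu=\Lb v=0$ and $Lv=\Lb u=2$ we get
\[
\Lb A=LB=2w,\qquad LA=-2w\,\frac{(1-\alpha)u}{\beta v},\qquad \Lb B=-2w\,\frac{(1-\beta)v}{\alpha u}.
\]
By the product rule,
\[
LP+\Lb Q=A\big(L(D^2)+\Lb G\big)+B\big(\Lb|L\phi|^2+LG\big)+4wG+(LA)D^2+(\Lb B)|L\phi|^2.
\]
The first term equals $\frac{8w}{p+1}D\,L\phi-4wG$ by \eqref{eq:D}, and the second vanishes by \eqref{eq:cons}. The potential energy therefore cancels, and we are left with
\begin{equation}
\label{eq:key}
\begin{split}
LP+\Lb Q&=-2w\Big(\frac{(1-\alpha)u}{\beta v}D^2-\frac4{p+1}D\,L\phi+\frac{(1-\beta)v}{\alpha u}|L\phi|^2\Big)\\
&=-2w\bigg(\sqrt{\frac{(1-\alpha)u}{\beta v}}\,D-\sqrt{\frac{(1-\beta)v}{\alpha u}}\,L\phi\bigg)^2\leq0.
\end{split}
\end{equation}
The second equality is exactly the relation \eqref{eq:ab}.

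Apply \eqref{eq:flux} to $\mathcal D=\{|x|\leq t\leq T,\ t-x\leq a\}$. The flux through its future sides is the quantity to be estimated. Its past sides lie in $\{|x|=t\leq T\}$, so this quantity is at most
\[
2\int_0^T\big(Q(t,t)+P(t,-t)\big)\,dt.
\]
On $x=t$ we have $(u,v)=(R,R+2t)$, so that $A\leq R^\sigma$ and $B\leq R^\sigma(1+2t/R)^\alpha$. On $x=-t$ we have $(u,v)=(R+2t,R)$, so that
\[
B\leq R^\sigma,\qquad A\leq R^\sigma(1+2t/R)^\beta,\qquad D^2\leq2|\Lb\phi|^2+8(1+2t)^{-2}\phi^2.
\]
As $\alpha,\beta<1\leq R$, it follows that
\[
Q(t,t)+P(t,-t)\leq R^\sigma\Big(2\Big(1+\frac{2t}R\Big)k(t)+G(t,t)+G(t,-t)+8(1+2t)^{\beta-2}\|\phi\|_{L^\infty}^2\Big).
\]
Integrate over $[0,T]$. The term containing $t\,k(t)$ contributes $4R^{\sigma-1}K(T)$. The remaining terms contribute $\les R^\sigma$, by \eqref{eq:cone} with $\gamma=0$, by \eqref{eq:bdd}, and because $\beta<1$.
\end{proof}

We can now prove Theorem \ref{thm:1}. Take
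\[
\alpha=\beta=\frac{p+1}{p+3},\qquad\text{so that \eqref{eq:ab} holds and}\quad\sigma=\frac{p-1}{p+3}>0.
\]
On the segment $\{t=T,\ |x|\leq T\}$ we have $u+v\geq T$, and hence
\[
P+Q\geq(A+B)G=\alpha(uv)^{\alpha-1}(u+v)G\geq\alpha(u+v)^{2\alpha-1}G\geq\alpha T^\sigma G.
\]
Proposition \ref{prop:main} with $a=2T$ and $R=1+K(T)$ therefore yields
\begin{equation}
\label{eq:pot}
\int_{|x|\leq T}G(T,x)\,dx\les\Big(\frac{1+K(T)}T\Big)^{\frac{p-1}{p+3}}.
\end{equation}
By \eqref{eq:cone}, $k$ is integrable on $[0,\infty)$. So $K(T)/T=\int_0^T\frac tT\,k(t)\,dt\to0$ by dominated convergence, and the left side of \eqref{eq:pot} tends to zero as $T\to\infty$.

Now fix $b>0$ and apply this conclusion to the finite energy solution $\phi(t-b,x)$ at time $T+b$. We obtain $\int_{|x|\leq T+b}G(T,x)\,dx\to0$. Together with \eqref{eq:ext:slice} for $\gamma=0$ and its reflection, this shows that
\[
\limsup_{T\to\infty}\int_\R G(T,x)\,dx\leq2\int_{|x|\geq b}e(x)\,dx.
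\]
Letting $b\to\infty$ gives $\|\phi(T)\|_{L^{p+1}}\to0$. Since $\|\pa_x\phi(T)\|_{L^2}^2\leq\E_0$, inequality \eqref{eq:GN} then gives $\|\phi(T)\|_{L^\infty}\to0$. Theorem \ref{thm:1} is proved.

\begin{Remark}
\label{rem:rate}
If $\E_\gamma<\infty$ with $0<\gamma\leq1$, then $K(T)\leq T^{1-\gamma}\E_\gamma$ by \eqref{eq:cone}. Use \eqref{eq:pot} on $|x|\leq T$, and \eqref{eq:ext:slice} with $a=0$ and its reflection on $|x|\geq T$. For $T\geq1$ this gives the rate for the potential energy stated in the introduction. For $T\leq 1$ that bound follows from conservation of energy.
\end{Remark}

\section{Proof of Theorem \ref{thm:2}}
Implied constants may now depend on $p$, $\alpha$ and $\E_1$. By symmetry it suffices to estimate $\phi$ at a point $(t_0,x_0)$ with $t_0,x_0\geq0$. In both regions we apply Lemma \ref{lem:GN} on the outgoing light ray from this point, that is, to
\[
g(t)=\phi(t,t+x_0-t_0),\qquad g'(t)=L\phi(t,t+x_0-t_0),\qquad t\geq t_0.
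\]

\subsection{Decay in the exterior region}
Suppose that $a=x_0-t_0\geq0$. The weights $A=1+a$ and $B=1+a+2t$ satisfy the hypotheses of Lemma \ref{lem:GN}, and \eqref{eq:ext:ray} with $\gamma=1$ bounds both integrals in that lemma. Hence
\[
(1+x_0-t_0)(1+x_0+t_0)\,|\phi(t_0,x_0)|^{p+3}\les1,
\]
which is the first estimate of the theorem.

\subsection{Decay in the interior region}
Suppose that $a=t_0-x_0>0$, and note that $t_0\geq a/2$. Take $A$, $B$ from \eqref{eq:AB} with $R=1$. By \eqref{eq:cone} we have $K(T)\leq\E_1$ for every $T$. Letting $T\to\infty$ in Proposition \ref{prop:main} thus gives
\[
\int_{t_0}^\infty\big(B|L\phi|^2+AG\big)(t,t-a)\,dt\les1.
\]
Along this ray $u=1+a$ is constant and $v=1+2t-a$. So $A=\alpha u^\beta v^{\alpha-1}$ is not integrable, and $AB=\alpha\beta u^{2\beta-1}v^{2\alpha-1}$ is nondecreasing because $\alpha\geq\frac12$. Lemma \ref{lem:GN} yields
\[
(1+t_0-x_0)^{2\beta-1}(1+t_0+x_0)^{2\alpha-1}\,|\phi(t_0,x_0)|^{p+3}\les1,
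\]
which is the second estimate.

For the uniform rate, choose $\beta=\frac12$ and $\alpha=\frac{(p+1)^2}{(p+1)^2+4}\in(\frac12,1)$. Then \eqref{eq:ab} holds, and
\[
\frac{2\alpha-1}{p+3}=\frac{p-1}{(p+1)^2+4}<\frac1{p+3}.
\]
The interior and exterior estimates therefore both imply $|\phi(t,x)|\les(1+|t|)^{-\frac{p-1}{(p+1)^2+4}}$. Theorem \ref{thm:2} is proved.

\end{document}
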